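\documentclass{amsart}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\Qbar}{\overline{{\mathbb Q}}}
\newcommand{\calD}{{\mathcal D}}
\newcommand{\calK}{{\mathcal K}}
\newcommand{\calX}{{\mathcal X}}
\newcommand{\Oh}{{\mathcal O}}
\newcommand{\cohom}{{\mathrm H}}
\newcommand{\mm}{{\mathbf m}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Sym}{Sym}
\theoremstyle{plain}
\newtheorem*{extthm*}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}
\newtheorem{prob}{Problem}
\begin{document}
\title{Arithmetic Varieties and Irreducible Rigid Divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
  Paranjape showed that a surface over a number field is a cover of the
  plane whose branch curve can be enlarged, by adding many components, to
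  a geometrically rigid divisor. We show that nothing needs to be added,
  that one component is enough, and that this holds in all higher
  dimensions. A smooth projective variety of dimension $n\geq2$ is
  defined over a number field if and only if it is a finite cover of
  $\bbP^n$ whose branch locus is an irreducible geometrically rigid
  hypersurface.
\end{abstract}
\maketitle

\section{Introduction}
Our starting point is the following result (see \cite{Belyi}).
\begin{extthm*}[Belyi]
  A smooth projective complex curve is defined over $\Qbar$ if and only
  if it has a finite morphism to $\bbP^1$ with at most three branch
  points.
\end{extthm*}
Three points on a line have no moduli. Paranjape \cite{Par} took this as
the property to be generalised, and called a divisor \emph{geometrically
rigid} if its equisingular deformations all come from automorphisms of
the ambient space. He proved that every plane curve over $\Qbar$ is
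contained in a geometrically rigid curve. It follows that a surface is
defined over $\Qbar$ exactly when it is a cover of $\bbP^2$ with branch
locus \emph{contained in} a geometrically rigid curve.

In that construction the rigidity is supplied by auxiliary lines and
curves over which the cover is unramified. Their number grows with the
complexity of the equations, and nothing is asserted about the branch
curve itself. Kulikov and Shustin \cite{KS}, who constructed irreducible
rigid curves of every genus, expressed the hope that every surface over
$\Qbar$ has a birational model which is branched along a rigid curve. With
rigidity understood in terms of deformations (see Section~\ref{rigidity}),
we prove this for every smooth model, in every dimension, and with the
least possible number of components.
\begin{thm}\label{main}
  A smooth connected complex projective variety $X$ of dimension $n\geq2$
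  is defined over $\Qbar$ if and only if there is a finite morphism
  $X\to\bbP^n$ whose branch locus is an irreducible geometrically rigid
  hypersurface.
\end{thm}
As in \cite{Par}, a divisor and a finite set of points can be carried
along.
\begin{thm}\label{tuple}
  Let $X$ be as above, let $C$ be a reduced divisor in $X$, possibly
  empty, and let $T$ be a finite set of points of $X$.

  If $X$, $C$ and $T$ are defined over $\Qbar$, then there is a finite
  morphism $f:X\to\bbP^n$ over $\Qbar$ with the following properties. Its
  ramification divisor is reduced and irreducible. Its branch locus $D$
  and the divisor $D\cup f(C)$ are both geometrically rigid. Finally,
  $df=0$ at the points of $T$, so that $f(T)$ lies in the singular locus
  of $D$.

  Conversely, if there is a finite morphism $f:X\to\bbP^n$ with branch
  locus $D$ such that $D\cup f(C)$ is geometrically rigid and $df=0$ on
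  $T$, then $(X,C,T)$ is defined over $\Qbar$.
\end{thm}
The case $X=\bbP^n$ characterises the arithmetically defined divisors in
$\bbP^n$ by means of a single auxiliary hypersurface. A different
extension of Belyi's theorem, which uses Lefschetz pencils in place of
finite covers, is due to Gonz\'alez-Diez \cite{GD} for surfaces and to
Javanpeykar \cite{Jav} for complete intersections of general type.

Our morphism has the form
\[
  f=\bigl(\gamma(x_0)-c_0:\dots:\gamma(x_n)-c_n\bigr),
\]
where the $x_i$ are rational functions on $X$ and $\gamma$ is a power of
a Belyi polynomial. Since no components may be added, all the information
has to be stored in singular points of $D$. One set of points forces the
variables to remain separated under deformation. The tangent cones at two
points force $\gamma$ to remain a Belyi polynomial. Further points fix the
$x_i$ and the $c_i$. A rigid map leaves no room for Bertini's theorem, so
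we prove irreducibility by reduction modulo a prime that divides the
exponent.

The idea of fixing a divisor by making it pass through many rigid points
is Paranjape's. Polynomials with two critical values in separated
variables were used by Chmutov \cite{Chm} to produce singular points. The
appearance of Belyi maps on the exceptional curves of rigid germs of
covers has been studied by Kulikov \cite{Kul}.

\section{Geometric Rigidity}\label{rigidity}
\begin{quote}
  Varieties are complex unless otherwise stated, $\Qbar\subset\bbC$, and
  $X$ is smooth, connected and projective of dimension $n\geq2$.
\end{quote}

Let $A$ be a smooth connected variety. A family of reduced divisors
$\calD\subset A\times\bbP^n$ is \emph{equisingular} if $A\times\bbP^n$ has
a complex Whitney stratification in which $\calD$ is a union of strata
and each stratum is submersive over $A$. This property is preserved by
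base change to a disc. For $n=2$ it is equivalent to simultaneous
desingularisation \cite{Zar}, which is the notion used in \cite{Par}. A
reduced divisor $D$ is \emph{geometrically rigid} if, in every
equisingular family with $D$ as a fibre, all nearby fibres are
projectively equivalent to $D$. The points of $A$ with such a fibre form
a constructible set, so it is enough to test this on holomorphic discs.
\begin{rmk}\label{plane}
  The definition in \cite{Par} asks for iso-triviality over the whole of
  $A$. For the plane curves that we construct this is automatic. They
  have a component with at least three singular points, and hence so does
  every fibre. Such a curve has finite stabiliser, since an orbit closure
  of a one-parameter group has at most two singular points. Thus no fibre
  lies in the boundary of the $\mathrm{PGL}_3$-orbit of $D$. So $A$ maps
  into this orbit, of which $\mathrm{PGL}_3$ is a finite \'etale cover.
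\end{rmk}
The next lemma is proved as in \cite{Par}.
\begin{lemma}\label{descent}
  A geometrically rigid divisor is projectively equivalent to one defined
  over $\Qbar$.
\end{lemma}
\begin{proof}
  Let $A$ be the closure over $\Qbar$ of the point $[D]$ of the linear
  system. Choose a Whitney stratification of the universal family which
  is defined over $\Qbar$. By generic smoothness the family is
  equisingular over a smooth dense open subset of $A$ defined over
  $\Qbar$. This subset contains $[D]$, and it has algebraic points
  arbitrarily close to $[D]$.
\end{proof}

We use the following results. The first three concern complex Whitney
stratifications.
\begin{enumerate}
\item[(W1)] A stratification is locally topologically trivial along each
  stratum, and an equisingular family is locally topologically trivial
  over its base, compatibly with the strata (Thom; see \cite[I.1.5]{GM}).
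\item[(W2)] At each point of a stratum $Y$, a general covector conormal to
  $Y$ is not a limit of covectors conormal to other strata (Teissier; see
  \cite[I.1.8]{GM}).
\item[(W3)] At each point of a stratum $Y$, the section by a general
  smooth subspace of given dimension containing $Y$ is locally
  topologically trivial along $Y$ \cite[5.3.1]{LT}.
\item[(W4)] A family of isolated hypersurface singularities with constant
  Milnor number has constant multiplicity \cite[Theorem 1.1]{FP}.
\end{enumerate}
We say that $f$ has \emph{order at least $e$} at $p$ if
$f^*\mm_{f(p)}\subset\mm_p^e$. The terms of degree $e$ of $f$ in local
coordinates are then called its \emph{leading forms}.
\begin{lemma}\label{persist}
  Let $f:X\to\bbP^n$ be finite and \'etale outside a divisor $D$. Let
  $\calD$ be an equisingular deformation of $D$ over a small disc
  $\Delta$. Then $f$ extends to a holomorphic family of finite maps
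  $f_t:X_t\to\bbP^n$, \'etale outside $D_t$, with $X_t$ smooth. The
  topological trivialisation of $\calD$ lifts to the family $X_t$.
  Suppose that $f$ has order at least $e\geq2$ at $p$.
  \begin{enumerate}
  \item The trivialisation carries $p$ along a holomorphic section
    $p(t)$, and $f_t$ has order at least $e$ at $p(t)$. If $p'$ is
    another such point and $f(p)=f(p')$, then $f_t(p(t))=f_t(p'(t))$.
  \item Suppose that the leading forms at $p$ have no common zero, so that
    those at $p(t)$ define endomorphisms $\tau_t$ of $\bbP^{n-1}$. Then
    the family $\tau_t$ is unramified outside a divisor
    $\calK\subset\Delta\times\bbP^{n-1}$ which is smooth over $\Delta$ at
    the general points of its central fibre.
  \end{enumerate}
\end{lemma}
\begin{proof}
  By (W1) the \'etale cover of $\bbP^n\setminus D$ extends to the
  complement of $\calD$. It then extends to a normal space $\calX$ finite
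  over $\Delta\times\bbP^n$. The points of a normal cover above a given
  point correspond to the local components of the unramified cover, so
  the trivialisation lifts to a homeomorphism $\Delta\times X\to\calX$.
  At a general point of $D$ the divisor $\calD$ is smooth over $\Delta$.
  Hence the central fibre $\calX_0$ is smooth in codimension one, and its
  normalisation is $\nu:X\to\calX_0$.

  We show that $\calX_0$ is normal (compare \cite{Kol}). Let
  $\pi:\calX'\to\calX$ be a resolution on which the strict transform $X'$
  of $\calX_0$ is smooth. We have $R^1\pi_*\omega_{\calX'}=0$ by
  Grauert--Riemenschneider vanishing \cite{Tak}, so the residue map from
  $\pi_*\omega_{\calX'}(X')$ to $\nu_*\omega_X$ is onto. Let
  $\omega_\calX$ be the reflexive canonical sheaf. The residue map extends
  to $\omega_\calX(\calX_0)$, with kernel $\omega_\calX$, since this is so
  outside a subset of codimension two in $\calX_0$. Thus
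  $\omega_\calX/t\omega_\calX\cong\nu_*\omega_X$, and $\omega_\calX$ is a
  maximal Cohen--Macaulay module. So is its canonical dual $\Oh_\calX$.
  Hence $\calX_0$ is Cohen--Macaulay, and therefore normal. So
  $\calX_0=X$ and $\calX\to\Delta$ is smooth.

  (1) Let $q\in X_t$, and let $S$ be the stratum of the fibre $\bbP^n$
  through $f_t(q)$. By (W1) the map $f_t^{-1}(S)\to S$ is a topological
  covering, so it has a holomorphic local section through $q$. Therefore
  \begin{equation}\label{tangent}
    \text{the image of $df_t$ at $q$ contains the tangent space of $S$.}
  \end{equation}
  In particular the stratum $Y$ of $\Delta\times\bbP^n$ through $f(p)$ is
  locally a section $y(t)$. We let $p(t)$ be the sheet above it through
  $p$. Only the assertion about the order remains to be proved.

  Choose affine coordinates in which $y(t)=0$, and a general linear form
  $\ell$. By Bertini's theorem $\ell\circ f$ has an isolated critical
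  point at $p$. Near $f(p)$, no covector $d\ell+c\,dt$ is conormal to a
  stratum other than $Y$. Indeed, along a sequence of such covectors
  Whitney's condition (a) would force $c\to0$, contrary to (W2). By
  \eqref{tangent}, the only critical point of $\ell\circ f_t$ near $p$ is
  therefore $p(t)$. Its Milnor number is constant, and so is its
  multiplicity by (W4). Apply this to $n$ independent forms $\ell$.

  (2) Let $K_t$ be the projectivised tangent cone of $D_t$ at $y(t)$. Near
  the exceptional divisor, $f_t$ lifts to a morphism between the blow-ups
  of $p(t)$ and $y(t)$. The Jacobian of $\tau_t$ is the leading term of
  that of $f_t$. Hence $K_t$ contains the branch locus of $\tau_t$. Take
  a plane $\Pi$ through the origin which is general both for $D_0$ and
  for a general $D_t$. By (W3) the plane curve germs $D_t\cap\Pi$ have
  constant topological type. So they have constant multiplicity and a
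  constant number of tangent lines \cite{Zar}. Thus the $K_t$ form a
  holomorphic family of divisors, and the degree of the reduced divisor
  is the same for $t=0$ as for general $t$. The support $\calK$ of this
  family therefore has reduced central fibre.
\end{proof}

For a polynomial $\gamma$ we write $\hat\gamma$ for the corresponding
binary form. The next lemma exploits part (2).
\begin{lemma}\label{cone}
  Let $\gamma$ be a polynomial of degree $N$ whose set of critical values
  is $\{0,1\}$, and let
  \[
    b=(b_0,\dots,b_{n-1})=
    \bigl(\zeta^N,\hat\gamma(\xi_1,\zeta),\dots,
    \hat\gamma(\xi_{n-1},\zeta)\bigr).
  \]
  Suppose that $\tau_t=b+t^kg+O(t^{k+1})$, with $k\geq1$, satisfies the
  conclusion of Lemma~\ref{persist}(2). Then there is a linear vector
  field $\partial$ such that each $g_i-\partial b_i$ is a linear
  combination of the $b_j$.
\end{lemma}
\begin{proof}
  Call a variation $g$ of this form trivial. In coordinates $v_j$ on the
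  target, the branch locus of $b$ consists of the hyperplanes $v_0=0$,
  $v_i=0$ and $v_i=v_0$. Let $\ell=0$ be one of them. We claim:
  \begin{quote}
    $(*)$ there is a linear form $\lambda$ such that $\ell(g)-\lambda(b)$
    vanishes to order $e-1$ along each hyperplane above $\ell=0$ that has
    ramification index $e$.
  \end{quote}
  Near a general point of $\ell=0$ take affine coordinates $(v,v')$ with
  $v=\ell/\ell'$, and write $\calK$ as $v=\phi(t,v')$. Near a point above
  it with index $e\geq2$, write $v\circ b=u^e$ and use $(u,v'\circ\tau_t)$
  as coordinates. Then
  \[
    v\circ\tau_t=u^e+t^k\tilde g+O(t^{k+1}),\qquad
    \tilde g\equiv\ell(g)/\ell'(b)\pmod{u^e}.
  \]
  As a function of $u$ this has a single critical value, so it equals
  $\phi+(\text{unit})(u-u_0)^e$. Differentiating $e-1$ times gives
  $u_0=O(t^k)$. The lower derivatives then give
  $\tilde g\equiv\phi_k(v')\pmod{u^{e-1}}$, where $\phi_k$ is the
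  coefficient of $t^k$ in $\phi$. Thus on the ramified hyperplanes
  $\ell(g)$ is the pull-back of one and the same section $\lambda$ of
  $\Oh(1)$ on $\ell=0$, and $(*)$ follows.

  Trivial variations also satisfy $(*)$. For $\ell=v_0$ it says that
  $g_0-\lambda(b)$ is divisible by $\zeta^{N-1}$, so after subtracting a
  trivial variation we have $g_0=0$. Put $\zeta=1$. For $\ell=v_i$ and
  $\ell=v_i-v_0$ we obtain affine-linear combinations
  $\lambda_0,\lambda_1$ of the $\gamma(\xi_j)$, $j\neq i$, such that
  \[
    g_i\equiv\lambda_0+(\lambda_1-\lambda_0)\gamma(\xi_i)
    \pmod{\gamma'(\xi_i)}.
  \]
  The remainder of $\gamma$ modulo $\gamma'$ is not constant, since there
  are two critical values. The remainder of $g_i$ has total degree at
  most $N$. Hence $\lambda_1-\lambda_0$ has degree less than $N$, and so
  is constant. Therefore $g_i$ is a combination of the $b_j$ plus
  $\gamma'(\xi_i)$ times an affine-linear function, and $g$ is trivial.
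\end{proof}

The last lemma of this section will keep the variables separated.
\begin{lemma}\label{base}
  Let $H$ be an ample line bundle and $W\subset\cohom^0(X,H)$ a subspace
  of dimension $n$ whose base scheme $\Sigma$ is finite and reduced. Let
  $P$ be a squarefree binary form of degree $N\geq3$ in two independent
  elements of $W$. Suppose that $g\in\cohom^0(X,H^N)$ and
  $\alpha_1,\alpha_2\in\cohom^0(\Sigma,H)$ satisfy
  \[
    g\equiv\alpha_1\partial_1P+\alpha_2\partial_2P\pmod{\mm_p^N}
    \qquad(p\in\Sigma).
  \]
  Then the $\alpha_j$ extend to sections of $H$ on $X$, and
  $g-\alpha_1\partial_1P-\alpha_2\partial_2P\in\Sym^NW$.
\end{lemma}
\begin{proof}
  For general $u\in W^*$, the hyperplane $u^\perp\subset W$ cuts out a
  smooth connected curve $Z_u\supset\Sigma$. By the Koszul complexes and
  Kodaira vanishing, the map
  $\cohom^1(\Oh_X)\otimes W\to\cohom^1(I_\Sigma\otimes H)$ is injective,
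  and the map
  $\cohom^1(\Oh_X)\otimes u^\perp\to\cohom^1(I_{Z_u}\otimes H)$ is
  surjective.

  Let $\bar\alpha_j\in\cohom^1(I_\Sigma\otimes H)$ be the obstruction to
  extending $\alpha_j$. Choose $y\in W$ with $y(u)=1$; it cuts out
  $\Sigma$ on $Z_u$. Then $g/y^{N-1}$ is a section of $H$ on $Z_u$ that
  extends $\sum\alpha_j\,\partial_jP(u)$. Consequently
  \[
    \bar\alpha_1\,\partial_1P(u)+\bar\alpha_2\,\partial_2P(u)
    \in\cohom^1(\Oh_X)\otimes u^\perp .
  \]
  The two partial derivatives are linearly independent, so each
  $\bar\alpha_j$ lies in $\cohom^1(\Oh_X)\otimes W$. Evaluating at $u$
  gives $\sum\bar\alpha_j(u)\,\partial_jP(u)=0$. The partial derivatives
  are coprime of degree at least two, so they have no linear syzygy.
  Hence $\bar\alpha_j=0$.

  The difference in the statement now vanishes to order $N$ on $\Sigma$.
  On the blow-up of $\Sigma$ it is a section of the pull-back of $\Oh(N)$
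  under the morphism to $\bbP^{n-1}$ given by $W$. This morphism has
  connected fibres, so the section lies in $\Sym^NW$.
\end{proof}

\section{Constructions}\label{construct}
We need Belyi's polynomial with some control over its size.
\begin{lemma}\label{small}
  Let $S\subset\Qbar$ be a finite Galois-stable set in the disc
  $|x-1|\leq r$, with $|S|\geq2$. There is a polynomial
  $\beta\in\bbQ[x]$ with critical values in $\{0,1\}$ such that:
  \begin{enumerate}
  \item $\beta$ vanishes at all points of $S$, to the same order;
  \item $\beta$ has at least $|S|$ critical points with value $1$;
  \item $\beta^{-1}\{0,1\}$ lies in the disc $|x-1|\leq9r$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  We follow Belyi's algorithm. Put $S_0=S$ and
  $g_0=\prod_{\sigma\in S}(x-\sigma)$. Let $S_{k+1}$ consist of $g_k(S_k)$
  and the critical values of $g_k$. As long as $S_k\not\subset\bbQ$, let
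  $g_k$ be the minimal polynomial of an element of largest degree in
  $S_k$; this reduces the number of elements of that degree. If
  $S_k\subset\bbQ$ contains $a<b<c$, let $g_k=(x-a)^\lambda(x-c)^\mu$,
  with positive integer exponents chosen to make $b$ critical; this
  reduces $|S_k|$. We reach a set $S_l\subset\bbQ$ with at most two
  elements.

  Each $g_k$ is monic of degree $d_k\geq2$ with roots in $S_k$. By the
  Gauss--Lucas theorem, $S_k$ lies in a disc $B_k$ of radius $r_k$, where
  $r_0=r$, $r_{k+1}=(2r_k)^{d_k}$, and the centre is $0$ for $k\geq1$.
  Choose distinct rational $\alpha,\alpha'\in B_l$ with
  $S_l\subset\{\alpha,\alpha'\}$. Put $g_l=(x-\alpha)(x-\alpha')$, with
  critical value $\kappa$, and let $\beta=\kappa^{-1}g_l\circ\dots\circ
  g_0$. Part (1) holds since $g_0$ has simple roots. The points above
  $(\alpha+\alpha')/2$ give (2). If $|g_k(x)|\leq9r_{k+1}$, then $x$ is
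  within $6r_k$ of a root of $g_k$, hence within $9r_k$ of the centre of
  $B_k$. Part (3) follows by descending induction.
\end{proof}

From now on $X$, $C$ and $T$ are defined over $\Qbar$. For sections
$\sigma_0,\dots,\sigma_n$ of a line bundle $L$, let
$J(\sigma_0,\dots,\sigma_n)$ denote their Jacobian. It is a section of
$K_X\otimes L^{n+1}$, given locally by the determinant of the $\sigma_i$
and their first derivatives.

Let $M$ be a sufficiently ample line bundle, so that in particular
$H=M^2$ has $\cohom^1(X,H)=0$. Given sections $a_0,a_1,a_2$ of $M$ and
$y_3,\dots,y_n,z$ of $H$, we put
\begin{gather*}
  y_0=a_1a_2,\qquad y_1=a_0a_2,\qquad y_2=a_0a_1,\qquad
  h=(y_0:\dots:y_n:z),\\
  \Sigma_j=\{a_j=y_3=\dots=y_n=z=0\}\qquad(j=0,1,2).
\end{gather*}
On $U=\{z\neq0\}$ we put $x_i=y_i/z$ and
$J_i=(-1)^i\,dx_0\wedge\dots\wedge\widehat{dx_i}\wedge\dots\wedge dx_n$.
\begin{lemma}\label{coords}
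  These sections, and numbers $w_0,\dots,w_n$, can be chosen over $\Qbar$
  so that the following conditions hold.
  \begin{enumerate}
  \item[(a)] The $\Sigma_j$ are finite, reduced and pairwise disjoint; in
    particular $h$ is a finite morphism. There are points
    $p_0\in\Sigma_0$ with $a_1=a_2$ and $p_1\in\Sigma_1$ with $a_0=a_2$.
  \item[(b)] $h$ is an immersion outside a subset of codimension two.
  \item[(c)] All the $x_i$ equal $1$ on a non-empty finite set
    $T^+\supset T$ that meets each component of $C$. No $J_i$ vanishes on
    $T^+$.
  \item[(d)] The divisors $y_i=z$ and $z=0$ are irreducible, and the
    Jacobian $J(y_0-z,\dots,y_n-z)$ does not vanish identically on $z=0$.
  \item[(e)] For $j=0,1$ there is a point $q_j\in U$ at which $dh=0$ and
    $x_i=w_i$ for all $i\neq j$.
  \item[(f)] The numbers $|w_i-1|$ are distinct and non-zero. No point of
    $U$ satisfies $|x_i-1|=|w_i-1|$ for all $i$.
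  \end{enumerate}
\end{lemma}
\begin{proof}
  Let
  \[
    Q(a)=\tfrac13(2a_0a_1+2a_1a_2+2a_0a_2-a_0^2-a_1^2-a_2^2).
  \]
  The map $\psi=(a_1a_2,a_0a_2,a_0a_1)/Q$ parametrises a surface in
  $\bbC^3$ which dominates each coordinate plane. Write its equation in
  the variables $x_i-1$, and consider an open region in which one monomial
  is larger than all the others together. Choose a general algebraic point
  $(w_0,w_1,w_2)$ in this region. Then the torus $|x_i-1|=|w_i-1|$,
  $i\leq2$, misses the surface. Moreover, for $j=0,1$ there is
  $\alpha_j\in\Qbar^3$ with $Q(\alpha_j)=1$ and $\psi_i(\alpha_j)=w_i$ for
  $i\in\{0,1,2\}\setminus\{j\}$. Choose the other $w_i$ so that the radii
  $|w_i-1|$ are distinct and non-zero.

  Choose $T^+$ and four further points $p_0,p_1,q_0,q_1$, and trivialise
  $M$ near them. Consider the affine space of all tuples $(a,y_k,z)$,
  $k\geq3$, with the following values:
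  \[
  \begin{array}{c|ccccc}
        & T^+     & p_0     & p_1     & q_0      & q_1\\ \hline
    a   & (1,1,1) & (0,1,1) & (1,0,1) & \alpha_0 & \alpha_1\\
    y_k & 1       & 0       & 0       & w_k      & w_k\\
    z   & 1       & 0       & 0       & 1        & 1
  \end{array}
  \]
  and with vanishing first derivatives at $q_0$ and $q_1$. All its members
  satisfy (e). We take $M$ so ample that the derivatives at the other
  chosen points are arbitrary, and that the sections vanishing doubly at
  all the chosen points embed the rest of $X$.

  A general member satisfies (a), (c) and the first half of (d), by
  Bertini's theorem. It also has $a_0\neq a_1$ on $\Sigma_2$, since a
  general $z$ does not vanish on the finite set
  $\{a_2=a_0-a_1=y_3=\dots=y_n=0\}$. At a point of $\Sigma_2$ we have
  $y_2-z\neq0$, while the other $y_i-z$ vanish and have the independent
  differentials $a_1da_2-dz$, $a_0da_2-dz$, $dy_k-dz$. This gives the
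  rest of (d).

  For (b), note that the $1$-jet of $(a,y_k,z)$ is arbitrary at any point
  other than the chosen ones. It suffices to see that the jets for which
  $h$ is not an immersion have codimension at least two. Where
  $a_0a_1a_2\neq0$, the map $a\mapsto(y_0,y_1,y_2)$ is \'etale, and the
  condition is that an $(n+2)\times(n+1)$ matrix drops rank. On each
  hyperplane $a_j=0$ a general jet is an immersion.

  Finally, (f) holds if no point of $X$ satisfies
  $|y_i-z|=|w_i-1|\,|z|$ for all $i$. Since $X$ is compact, this condition
  is open in the classical topology. It holds for general $a$ and $y_k$
  with $z=Q(a)$, and this $z$ has the prescribed values and derivatives.
  A non-empty open set contains Zariski-general algebraic points.
\end{proof}

Fix such a choice. For $i\leq2$ let
$W_i=\langle y_i,y_3,\dots,y_n,z\rangle$, and for $i\geq3$ let $W_i=W_0$.
Each $W_i$ has dimension $n$ and contains $y_i$ and $z$. Its base scheme
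is the reduced union of two of the $\Sigma_j$, both with $j\neq i$, and it
contains $p_0$ or $p_1$.

If the roots of a polynomial $\beta$ lie within $9r$ of $1$, then
$|\beta(x)|=|\beta(x')|$ forces $|x-1|$ and $|x'-1|$ to differ by at most
$18r$. We can therefore fix $r>0$ so small that the following statements
hold for every $\beta$ satisfying Lemma~\ref{small}(3).
\begin{enumerate}
\item[(R1)] The $|\beta(w_i)|$ are distinct and differ from $0$ and $1$.
  No point of $U$ has $|\beta(x_i)|=|\beta(w_i)|$ for all $i$.
\item[(R2)] If $x_i$ has a constant value within $9r$ of $1$ on a prime
  divisor of $U$, then no $J_l$ vanishes on that divisor. In particular
  no other $x_j$ is constant on it.
\item[(R3)] Any $n$ numbers within $9r$ of $1$ are the values of
  $x_1,\dots,x_n$ at a point where no $J_l$ vanishes.
\item[(R4)] If $|\mu-1|\leq9r$, then $J(y_0-\mu z,\dots,y_n-\mu z)$ does
  not vanish identically on $z=0$.
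\end{enumerate}
Here (R1) follows from (f), since $h(U)$ is closed in $\bbC^{n+1}$. For
(R2), the divisor $J_0\cdots J_n=0$ has finitely many components, and by
(c) and (d) no $x_i$ equals $1$ on any of them. Statements (R3) and (R4)
follow from (c) and (d).

Call an algebraic point of $U$ \emph{small} if all conjugates of its
coordinates $x_i$ are within $r$ of $1$. Small points are Zariski dense in
$X$ and in each component of $C$. Indeed, take any curve over $\Qbar$
through a point of $T^+$, and a function $\phi$ on its normalisation whose
only zero lies above that point. For large integers $k$, the points of
$\phi^{-1}(1/k)$ are small.

By (b) the normal sheaf $N_h=h^*T_{\bbP^{n+1}}/T_X$ is torsion-free. So
there are finite sets of small points $F\subset\{J_0\cdots J_n\neq0\}$ and
$F'\subset C$ with the following properties.
\begin{enumerate}
\item[(F1)] A function in $z^{-1}\cohom^0(X,H)$ whose differential
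  vanishes on $F$ is constant.
\item[(F2)] A section of $N_h$ that vanishes on $F$ is zero.
\item[(F3)] If $C_1$ is a component of $C$, then any effective divisor of
  the same $H$-degree that contains $F'\cap C_1$ contains $C_1$.
\end{enumerate}
The last is possible because these divisors form a bounded family.

Let $S$ be a finite Galois-stable set within $r$ of $1$ that contains $1$
and the coordinates of all points of $F\cup F'$. We also require $S$ to be
large, in the following sense. Finitely many plane curves arise as images
of components of $J_0\cdots J_n=0$ under the maps $(x_i,x_j)$. We ask that
$|S|$ exceed the number of ramification points of each non-constant
coordinate on the normalisation of each of these curves.

Let $\beta$, of degree $d$, be given by Lemma~\ref{small}. For $m\geq3$
put
\begin{gather*}
  \gamma=\beta^m,\qquad N=md,\qquad c_i=\gamma(w_i),\qquad
  P_i(y,z)=\hat\gamma(y,z)-c_iz^N,\\
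  s_i=P_i(y_i,z),\qquad f=(s_0:\dots:s_n).
\end{gather*}
The critical values of $\gamma$ are $0$ and $1$. By (R1) the $c_i$ are
distinct, the $P_i$ are squarefree, and the $s_i$ have no common zero. So
$f$ is a finite morphism. Let $o_0,\dots,o_n$ be the coordinate points of
$\bbP^n$. By construction:
\begin{itemize}
\item $f$ has order $N$ at the points of $\Sigma_j$, and maps them to
  $o_j$;
\item $f$ has order at least $2$ at $q_j$, and $f(q_j)=o_j$;
\item $f$ has order at least $e$ on $F\cup F'\cup T$, where $e\geq3$ is
  the order of $\gamma$ at the points of $S$.
\end{itemize}
Over a smooth point of the branch locus a finite cover has the local form
$(u_1^k,u_2,\dots,u_n)$. Hence $o_0,o_1,o_2$ and the points of $f(T)$ are
singular points of the branch locus.

\section{Irreducibility}
We now choose $m$. Let $u_0,\dots,u_{n+1}$ be sections of an ample line
bundle on $X$, defined over $\Qbar$. Put
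\[
  G_i=(-1)^iJ(u_0,\dots,\widehat{u_i},\dots,u_{n+1}),\qquad A_i=u_iG_i,
  \qquad X^\circ=\{u_0\cdots u_{n+1}\neq0\}.
\]
In a local trivialisation we have $\sum G_iu_i=0$ and $\sum G_i\,du_i=0$.
\begin{propn}\label{fermat}
  Assume the following.
  \begin{enumerate}
  \item[(i)] There is no point at which $|u_0|=\dots=|u_{n+1}|$.
  \item[(ii)] If $u_i$ vanishes on a prime divisor, then $G_i$ and the
    other $u_j$ do not.
  \item[(iii)] The $G_i$ do not all vanish on a prime divisor of
    $X^\circ$. For $i\neq j$ and any root of unity $\zeta$, the divisor
    of $u_i-\zeta u_j$ is reduced on $X^\circ$.
  \item[(iv)] The rational map $(A_0:\dots:A_n)$ to $\bbP^n$ is dominant.
  \end{enumerate}
  Then for infinitely many $m$ the morphism
  $(u_0^m-u_{n+1}^m:\dots:u_n^m-u_{n+1}^m)$ has a reduced and irreducible
  ramification divisor.
\end{propn}
\begin{proof}
  The Jacobian of this morphism is $\pm m^n\Theta_m$, where
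  \[
    \Theta_m=\sum_{i=0}^{n+1}G_i\prod_{j\neq i}u_j^{m-1}.
  \]
  With $v_i=\prod_{j\neq i}u_j$ we have
  \begin{equation}\label{theta}
    u_0\cdots u_{n+1}\,\Theta_m=\sum_{i=0}^{n+1}A_iv_i^m
    =\sum_{i=0}^nA_i(v_i^m-v_{n+1}^m).
  \end{equation}
  By (iv), $\Omega=J(A_0,\dots,A_n)$ is not zero. Let
  $V=X^\circ\cap\{\Omega\neq0\}$.

  We first find $m_0$ such that $\Theta_{m_0}$ vanishes on none of the
  finitely many prime divisors $\Gamma$ in $X^\circ\setminus V$. Given
  $\Gamma$, call $i$ and $j$ equivalent if $u_i/u_j$ is a root of unity on
  $\Gamma$. Let $m$ run through the multiples of an integer $m_1$ which
  kills all these roots of unity, for all $\Gamma$. On $\Gamma$ the
  expression \eqref{theta} is then a non-degenerate linear recurrence in
  $m$. By the Skolem--Mahler--Lech theorem \cite{Lech} it has finitely many
  zeros, unless the sum of the $A_i$ over each class vanishes on $\Gamma$.

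  Suppose that these sums vanish. The finite morphism $(u_i^{m_1})_i$ maps
  the closure of $\Gamma$ into a linear space whose dimension is one less
  than the number of classes. This space contains $(1:\dots:1)$, and by
  (i) the image does not. So there are at least $n+1$ classes. As the
  $G_i$ do not all vanish on $\Gamma$, there is exactly one class $\{i,j\}$
  with two elements. On $\Gamma$ we then have $u_i=\zeta u_j$,
  $G_j=-\zeta G_i\neq0$, and $G_l=0$ for all other $l$. The relation
  $\sum G_l\,du_l=0$ shows that $u_i-\zeta u_j$ vanishes doubly on
  $\Gamma$, contrary to (iii). Thus $m_0$ exists.

  Put $g_i=v_i^{m_0}-v_{n+1}^{m_0}$ for $i\leq n$. The map
  $(v_i^{m_0})_i$ is finite from $X^\circ$ to the torus, and its image
  misses $(1:\dots:1)$. So does the closure of the image. Projecting from
  that point, we see that $g=(g_0:\dots:g_n)$ is quasi-finite on
  $X^\circ$. Choose a smooth projective modification $Y\to X$, isomorphic
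  over $X^\circ$, on which $g$ is a morphism. On $Y$ this morphism is given
  by sections $\tilde g_i$, without common zeros, of a line bundle $L$.
  The Stein factorisation of $g$ is an isomorphism along $V$. So for each
  line bundle $B$ on $Y$ there is $k$ such that
  \begin{equation}\label{gen}
    L^k\otimes B\ \text{ and }\ L^k\otimes B^{-1}
    \ \text{ are generated over $V$ by global sections.}
  \end{equation}
  We shall use this for an ample bundle $H_Y$, for the bundle $A$ of which
  the $A_i$ are sections, for the divisor of the Jacobian $\Omega_Y$ of
  the $A_i$ on $Y$, and for the divisorial components of $Y\setminus V$.

  Take a number field over which all these data are defined. Let $p$ be a
  large prime which splits completely in it, and put $m=pm_0$. Reduce
  modulo a prime above $p$, and pass to the algebraic closure of the
  residue field. The right side of \eqref{theta} becomes $\sum A_ig_i^p$.
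  Geometric integrality is an open condition in flat projective families.
  It is therefore enough to prove that the divisor $R$ of the reduction of
  $\Theta_m$ is reduced and irreducible.

  No component of $R$ lies outside $V$. On a component of $u_i=0$ the
  section $\Theta_m$ restricts to $G_i\prod_{j\neq i}u_j^{m-1}$, which is
  non-zero by (ii). On one of the divisors $\Gamma$ above, write
  $A_i=\sum_l\kappa_{il}B_l$ in characteristic zero, with constants
  $\kappa_{il}$ and linearly independent $B_l$. By the choice of $m_0$,
  some $\sum_i\kappa_{il}g_i$ is non-zero on $\Gamma$, and it remains so
  modulo a large prime. Since $p$ splits completely, the reduction
  satisfies
  \[
    \sum_iA_ig_i^p=\sum_lB_l\Bigl(\sum_i\kappa_{il}g_i\Bigr)^p .
  \]
  Some generalised Wronskian of the $B_l$ is non-zero, and remains so
  modulo a large prime. Hence the $B_l$ are independent over $p$-th
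  powers, and the sum is not zero on $\Gamma$.

  Now work on $Y$, with $\sigma=\sum A_i\tilde g_i^{\,p}$. The derivatives
  of $\tilde g_i^{\,p}$ vanish, and at each point some $\tilde g_i$ is a
  unit. So Cramer's rule gives, locally,
  \begin{equation}\label{cramer}
    \Omega_Y\in(\sigma,\partial_1\sigma,\dots,\partial_n\sigma).
  \end{equation}
  Thus a prime divisor occurs in $\sigma$ with multiplicity at most one
  more than its multiplicity in $\Omega_Y$. In particular $R$ is reduced.
  If it is reducible, the divisor of $\sigma$ is $R_1+R_2+E$. Here $R_1$
  and $R_2$ are non-zero and have no common component, all their
  components meet $V$, and $E$ is supported outside $V$ with
  multiplicities bounded independently of $p$.

  We write $B\cdot B'$ for the intersection number
  $B\cdot B'\cdot H_Y^{n-2}$; bounds below are independent of $p$. By
  \eqref{gen} we have $R_1\cdot L>0$, and $|R_1\cdot B|=O(R_1\cdot L)$ for
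  each of the bundles listed there. By \eqref{cramer}, $\Omega_Y$ lies in
  the ideal of the scheme $R_1\cap R_2$. Hence
  \[
    R_1\cdot R_2\leq R_1\cdot\operatorname{div}\Omega_Y=O(R_1\cdot L).
  \]
  We may assume that $R_1\cdot L\leq R_2\cdot L$. As $R_1+R_2$ has class
  $pL+A-E$, this gives $R_1\cdot L\leq\frac p2L^2+O(1)$. The Hodge index
  theorem now yields
  \[
    R_1^2\leq\frac{(R_1\cdot L)^2}{L^2}
    \leq\Bigl(\frac p2+O(1)\Bigr)R_1\cdot L .
  \]
  Therefore
  \[
    R_1\cdot R_2=R_1\cdot(pL+A-E)-R_1^2
    \geq\Bigl(\frac p2-O(1)\Bigr)R_1\cdot L ,
  \]
  which is a contradiction for large $p$.
\end{proof}

Our sections are $s_i=c_i(u_i^m-u_{n+1}^m)$, where
$u_i=\hat\beta(y_i,z)/\beta(w_i)$ for $i\leq n$ and $u_{n+1}=z^d$.
\begin{lemma}\label{verify}
  These $u_i$ satisfy the hypotheses of Proposition~\ref{fermat}.
\end{lemma}
\begin{proof}
  Condition (i) follows from (R1). On $U$, for $i\leq n$, the section
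  $G_i$ is a unit times $J_i\prod_{j\neq i}\beta'(x_j)$. All roots and
  critical points of $\beta$ are within $9r$ of $1$.

  (ii) For divisors of $U$ this follows from (R2). The $y_i$ do not
  vanish identically on $z=0$. Moreover $\hat\beta(y,z)$ is a constant
  multiple of $(y-\mu z)^d$ modulo $z^2$, where $\mu$ is the mean of the
  roots of $\beta$. So on $z=0$ the section $G_{n+1}$ is a non-zero
  multiple of $\prod y_i^{d-1}\cdot J(y_0-\mu z,\dots,y_n-\mu z)$, and
  (R4) applies.

  (iii) Let $\Gamma$ be a prime divisor of $X^\circ$. If some $x_i$ is
  constant on $\Gamma$ and equal to a critical point of $\beta$, then
  $G_i\neq0$ on $\Gamma$ by (R2). Otherwise some $G_i\neq0$ on $\Gamma$ by
  Lemma~\ref{coords}(b).

  By (R1), $u_i-\zeta u_{n+1}$ is a constant times a product of sections
  $y_i-\sigma z$ with distinct $\sigma$. Each of these is reduced, since
  every component of its divisor contains a base point of $W_i$, where
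  its differential is non-zero.

  It remains to suppose that $\beta(x_i)-\lambda\beta(x_j)$ vanishes
  doubly on $\Gamma$, where $\lambda\neq0$ and, by (R1),
  $|\lambda|\neq1$. Since $\beta(x_i)\neq0$ on $\Gamma$, the functions
  $\beta'(x_i)$ and $\beta'(x_j)$ do not both vanish there. Hence
  $dx_i\wedge dx_j=0$ along $\Gamma$, and $\Gamma$ is a component of
  $J_0\cdots J_n=0$. There are two cases.

  Suppose that $(x_i,x_j)$ maps $\Gamma$ to a curve. This curve is a
  component of $\beta(x)=\lambda\beta(y)$, so it is finite over both axes.
  Above each critical point $x$ of $\beta$ with value $1$, the function
  $y$ is ramified on the normalisation, because $1/\lambda$ is not a
  critical value. There are at least $|S|$ such points, contrary to the
  choice of $S$.

  Suppose that $x_i=\tau$ and $x_j=\tau'$ are constant on $\Gamma$. Then
  $\tau\neq\tau'$. If $i$ or $j$ is at least $3$, then two independent
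  members of one $W_l$ vanish on $\Gamma$, which is impossible as $W_l$
  has a finite base locus. Otherwise, say $(i,j)=(0,1)$. Then
  $\tau'a_1=\tau a_0$ on $\Gamma$. So the closure of $\Gamma$ has a point
  with $a_0=a_1=y_3=\dots=y_n=0$. There $y_0=y_1=y_2=0$ and
  $(\tau-\tau')z=y_0-y_1=0$, which contradicts Lemma~\ref{coords}(a).

  (iv) Up to a common factor, $A_i=J_i\rho(x_i)$ with $\rho=\beta/\beta'$.
  By (R3) there is a point $q$ at which no $J_l$ vanishes, $x_1$ is a zero
  of $\rho$, and $x_2,\dots,x_n$ are poles of $\rho$. Let $k_i$ be the
  order of $\rho$ at $x_i(q)$, and let $\ell_i=x_i-x_i(q)$. If the map is
  not dominant, then $\sum_i(-1)^i\bigwedge_{j\neq i}d\log A_j=0$.
  Multiply by $\ell_0\cdots\ell_n$ and take the linear term at $q$:
  \[
    \sum_i\Bigl(\prod_{j\neq i}k_j\Bigr)J_i(q)\,\ell_i\equiv0
    \pmod{\mm_q^2}.
  \]
  Up to scale, the only such relation is $\sum J_i(q)\ell_i\equiv0$. So
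  $\prod_{j\neq i}k_j$ is independent of $i$. It is non-zero for $i=0$,
  so all the $k_i$ are equal. But $k_1>0>k_2$.
\end{proof}
We fix $m\geq3$ as in Proposition~\ref{fermat}. The branch locus $D$ of
$f$ is then irreducible.

\section{Rigidity of the Branch Locus}
Let $D'$ be either $D$ or $D\cup f(C)$. Take an equisingular deformation
of $D'$ over a disc, and let $f_t:X_t\to\bbP^n$ be the family given by
Lemma~\ref{persist}.
\begin{propn}\label{formal}
  For every $k$, the family $f_t$ is trivial modulo $t^k$ after a family of
  projective transformations.
\end{propn}
\begin{proof}
  Assume that $X_t\equiv X$ and $f_t\equiv f$ modulo $t^k$; this holds for
  $k=1$. We prove the assertion modulo $t^{k+1}$.

  Let $p$ be a point of $F$ or of some $\Sigma_j$. No non-zero constant
  vector field kills all the leading forms of $f$ at $p$. On $\Sigma_j$
  this is because the $P_i$ are squarefree. On $F$ the leading forms are
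  $\kappa_i(dx_i)^e-\kappa_0(dx_0)^e$ with non-zero constants $\kappa_i$,
  and any $n$ of the $dx_i$ are independent. Thus the derivatives of $f$
  of order one less than its order at $p$ generate $\mm_p$. By
  Lemma~\ref{persist}(1) they vanish at $p(t)$ modulo $t^k$, so
  $p(t)\equiv p$ modulo $t^k$.

  All the points $p(t)$ with $p\in\Sigma_j$ have the same image. After a
  projective transformation congruent to the identity modulo $t^k$, this
  image is $o_j$ for $j=0,1,2$. Modulo $t^{k+1}$ the family and these
  marked points are induced, through $\ep\mapsto t^k$, from a first-order
  deformation $f_\ep:X_\ep\to\bbP^n$ with points $p_\ep$. As we are in
  characteristic zero, $f_\ep^*\Oh(1)$ is the $N$-th power of a
  deformation $H_\ep$ of $H$. Sections of $H$ lift to $H_\ep$ because
  $\cohom^1(X,H)=0$. Write $f_\ep=(s_{0,\ep}:\dots:s_{n,\ep})$.

  \smallskip\noindent\emph{The variables remain separated.}
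  Fix $i$, choose lifts $\tilde y_i,\tilde z$, and write
  $s_{i,\ep}=P_i(\tilde y_i,\tilde z)+\ep g$. At a base point $p$ of
  $W_i$, let the values of $\tilde y_i$ and $\tilde z$ at $p_\ep$ be
  $-\ep\alpha_1(p)$ and $-\ep\alpha_2(p)$. Both $s_{i,\ep}$ and
  $P_i(\tilde y_i+\ep\alpha_1(p),\tilde z+\ep\alpha_2(p))$ vanish to order
  $N$ at $p_\ep$. Hence $g$ satisfies the hypothesis of Lemma~\ref{base}.
  It follows that
  \[
    s_{i,\ep}=P_i(y_i',z_i')+\ep Q_i,\qquad Q_i\in\Sym^NW_i,
  \]
  where $y_i'$ and $z_i'$ are lifts of $y_i$ and $z$ that vanish at all
  these points $p_\ep$.

  \smallskip\noindent\emph{The polynomial does not change.}
  Choose $j\in\{0,1\}$ such that $p_j$ is a base point of $W_i$. Taking
  differentials identifies $W_i$ with the cotangent space at $p_j$. By
  Lemma~\ref{coords}(a), the two sections $y_l$ with
  $l\in\{0,1,2\}\setminus\{j\}$ have the same differential $\xi_1$ there.
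  Put $\zeta=dz$, and let $\xi_2,\dots,\xi_{n-1}$ be $dy_3,\dots,dy_n$.
  Since the $c_l$ are distinct, the leading forms of the $s_l$, $l\neq j$,
  span the same space as the components of the map $b$ of
  Lemma~\ref{cone}.

  The variation of the leading form of $s_i$ is congruent to $Q_i$ modulo
  $W_i\,\partial_1P_i+W_i\,\partial_2P_i$. So Lemmas~\ref{persist}(2)
  and~\ref{cone} give
  \[
    Q_i\in W_i\,\partial_1P_i+W_i\,\partial_2P_i
    +\langle s_0,\dots,s_n,z^N\rangle .
  \]
  We absorb the first two terms by changing the lifts. We remove the
  multiples of the $s_l$ by a projective transformation, no longer
  insisting on the normalisation at the $o_j$. Thus, with constants
  $\nu_i$ and with $x_i'=y_i'/z_i'$,
  \[
    s_{i,\ep}=(z_i')^N\bigl(\gamma(x_i')-c_i+\ep\nu_i\bigr).
  \]

  \smallskip\noindent\emph{The variety and its coordinates do not change.}
  Write $z_i'=(1+\ep\eta_i)z_0'$, where $\eta_i\in z^{-1}\cohom^0(X,H)$
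  and $\eta_0=0$. For $p\in F$ write $x_i'(p_\ep)=x_i(p)+\ep\delta_i$.
  Since $\gamma$ vanishes to order $e$ at $x_i(p)$, we have
  $\gamma(x_i')\equiv\ep\delta_i\gamma'(x_i)$ modulo the $e$-th power of
  the ideal of $p_\ep$. The ratios of the $s_{i,\ep}$ are constant modulo
  this power. Hence the $n+1$ functions
  \[
    N\eta_i-\delta_i\,\gamma'(x_i)/c_i
  \]
  agree, up to constants, modulo $\mm_p^e$.

  As $e\geq3$, the linear terms give $d\eta_i(p)=0$. By (F1) the $\eta_i$
  are constant. After rescaling the coordinates of $\bbP^n$ we may
  therefore assume that all the $z_i'$ are equal to one section $z'$. The
  terms of degree $e-1$ are now non-zero multiples of
  $\delta_i(dx_i)^{e-1}$. They are equal, and the $dx_i$ are pairwise
  independent, so all $\delta_i$ vanish.

  Thus $h_\ep=(y_0':\dots:y_n':z')$ is a deformation of $h$ with
  $h_\ep(p_\ep)=h(p)$ for $p\in F$. First-order deformations of $h$ with
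  fixed target are classified by $\cohom^0(X,N_h)$ \cite{Hor}. The class
  of $h_\ep$ vanishes on $F$, so it is zero by (F2). Consequently, modulo
  $t^{k+1}$, we may take
  \[
    X_t=X,\qquad f_t=(s_0+t^k\nu_0z^N:\dots:s_n+t^k\nu_nz^N).
  \]

  \smallskip\noindent\emph{The constants do not change.}
  Let $j\in\{0,1\}$, and let $q$ be $p_j$ or $q_j$. Since $df_t$ vanishes
  at $q(t)$, we have $df(q(t))=O(t^k)$. Integrating along the arc $q(t)$
  gives $f(q(t))\equiv o_j$ modulo $t^{k+1}$. Now $z(p_j)=0$ and
  $z(q_j)\neq0$, while $f_t(p_j(t))=f_t(q_j(t))$ by
  Lemma~\ref{persist}(1). Hence $\nu_i=0$ for $i\neq j$. Taking both
  values of $j$, we see that all $\nu_i$ vanish.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{tuple}]
  Suppose that $X$, $C$ and $T$ are defined over $\Qbar$, and let $f$ be
  the morphism constructed above. Only the rigidity of $D'$ remains to be
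  proved. The discriminant of a finite flat map commutes with base change.
  So by Proposition~\ref{formal} the discriminants of the $f_t$ form an
  arc which lies, to every finite order, in a single orbit of
  $\mathrm{PGL}_{n+1}$. The orbit is locally closed, so the arc lies in it
  for small $t$, and it lifts to $\mathrm{PGL}_{n+1}$. After a holomorphic
  family of projective transformations the branch locus of $f_t$ is thus
  equal to $D$. The cover is then constant as well: $X_t=X$ and $f_t=f$.
  In particular $D'_t\supset D$.

  Suppose that $D'=D\cup f(C)$, and let $C_1$ be a component of $C$. The
  locus $df=0$ is finite, since $f$ is finite and is constant on each of
  its connected components. So the sections $p(t)$ with $p\in F'$ are
  constant. The topological trivialisation therefore carries $C_1$ to a
  component of $f^{-1}(D'_t)$ which is homologous to $C_1$ and contains
  $F'\cap C_1$. By (F3) this component is $C_1$. Thus in either case
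  $D'_t\supset D'$. The degrees are equal, so $D'_t=D'$.

  For the converse, Lemma~\ref{descent} lets us assume that $D\cup f(C)$
  is defined over $\Qbar$. Finite \'etale covers of its complement are
  defined over $\Qbar$ \cite[XIII.4.6]{SGA}, and hence so are $X$ and $f$.
  The components of $C$ are components of $f^{-1}(D\cup f(C))$, and $T$
  lies in the finite set $df=0$. So they too are defined over $\Qbar$.
  Theorem~\ref{main} is the case in which $C$ and $T$ are empty.
\end{proof}

\section{Remarks and Open Problems}
The fundamental group of any smooth projective variety is also that of a
smooth projective surface over $\Qbar$. By Theorem~\ref{main}, it is
therefore a quotient of a subgroup of finite index in the fundamental
group of the complement of an irreducible geometrically rigid plane curve.

Our rigidity concerns deformations. Kulikov and Shustin \cite{KS} use a
stronger condition: the curves with the given degree and singularity types
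should form finitely many orbits. By Remark~\ref{plane}, the connected
component of this family that contains our curve is a single orbit. We
have no information about the other components.
\begin{prob}
  Can the branch curve be chosen so that every curve with the same degree
  and singularity types is geometrically rigid?
\end{prob}
The number of components in Theorem~\ref{main} cannot be lowered, but the
degree of our hypersurface depends on $X$. In Belyi's theorem a single
divisor serves for all curves. We have neither proved nor disproved the
analogue of this, even up to birational equivalence; see \cite{Bra} for a
related question about covers of moduli spaces.
\begin{prob}
  Is there a hypersurface in $\bbP^n$ whose complement has finite \'etale
  covers birational to each variety of dimension $n$ over $\Qbar$?
\end{prob}

\end{document}
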